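\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand{\E}[1]{{\mathbb E}\left[#1\right]}
\newcommand{\p}[1]{{\mathbb P}\left(#1\right)}
\newcommand{\I}[1]{{\mathbf 1}_{[#1]}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\todist}{\stackrel{\mathcal{L}}{\longrightarrow}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\title{Depth of high-degree vertices in random recursive trees:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

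\begin{document}

\maketitle

\begin{abstract}
Let $T_n$ be a random recursive tree on $n$ vertices. Eslava proved that, along suitable subsequences, the largest degrees in $T_n$ have a Poisson limit after centring, while the depths of the vertices that carry them are asymptotically independent Gaussians. She also proved joint normality for the depths of finitely many uniform vertices conditioned on large degrees. We give a short, self-contained proof of both theorems.

The proof assigns to a vertex of depth $h$ the weight $(1+z)^m z^h$ if it has at least $m$ children, and weight zero otherwise. Deleting the last vertex of the tree gives a linear recursion for the expected weights, and its coefficients do not depend on $m$. This one recursion yields the degree tails, the Gaussian limit and the asymptotic independence.
\end{abstract}

\section{Introduction}

A random recursive tree (RRT) grows from a root labelled $1$: each vertex $n\ge 2$ picks its parent uniformly from $[n-1]:=\{1,\ldots,n-1\}$, independently of all earlier choices. We write $T_n$ for the tree on $[n]$. The model goes back to Na and Rapoport \cite{NaRapoport}.

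The depth of a typical vertex of $T_n$ is asymptotically normal, with mean and variance asymptotic to $\ln n$ \cite{Devroye,Mahmoud}. The maximum degree is asymptotic to $\log_2 n$ \cite{DevroyeLu}, and its limit laws along subsequences were found by Goh and Schmutz \cite{GohSchmutz}. Addario-Berry and Eslava \cite{AddarioEslava} obtained a Poisson limit for all the near-maximum degrees, and Eslava \cite{Eslava} extended it to include the depths of the corresponding vertices. Her results are Theorems~\ref{thm:depths} and~\ref{thm:joint} below. Lodewijks \cite{Lodewijks} has since added labels and graph distances, and Engel and Lodewijks \cite{EngelLodewijks} have treated recursive graphs with freezing.

These last four papers all work with Kingman's coalescent. The proof in \cite{Eslava} starts from the joint degree tails of \cite{AddarioEslava}. It truncates the sets of times at which given vertices take part in a merger, and compares the joint law of these sets with a product law. It then proves a limit theorem for binomials with a random number of trials, and shows that the discarded part of the depth stays negligible under the conditioning.

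We replace these steps by one induction on $n$. When a vertex gains a child, the weights of the two vertices add up to $1+z$ times an old weight of the parent, whatever the degree threshold; see \eqref{eq:split}. As a result, the expected product of the weights of $k$ uniform vertices is close to an explicit power of $n$ in which the thresholds do not appear. We use no earlier result on random trees.

The argument has several debts. Deleting the last vertex amounts to one step of the coalescent. The bound \eqref{eq:upper}, the sum $S_n$ in Section~\ref{sec:key} and the use of factorial moments all appear in \cite{AddarioEslava}. For $m=0$, the identity \eqref{eq:split} is the RRT form of the identity behind the profile martingale of Jabbour-Hattab \cite{Jabbour}. What we add is the factor $(1+z)^m$, which extends that identity to all $m$ and removes the need to analyse the conditioned tree.

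{\bf Notation.}
As in \cite{Eslava}, $\log$ has base $2$ and $\ln$ has base $e$. The number of children of $v$ in $T_n$ is its degree $d_n(v)$. Its distance to the root is its depth $h(v)$, which does not change as the tree grows. We write $x^+=\max(x,0)$ and $(x)_r=x(x-1)\cdots(x-r+1)$, with $(x)_0=x^0=1$. A bar denotes a vector indexed by $[k]$, and $|\bar m|=\sum_j m_j$. Throughout, $(N_i)_{i\ge1}$ are independent standard Gaussians with distribution function $\Phi$, and $(v_1,\ldots,v_k)$ is a uniformly random $k$-tuple of distinct elements of $[n]$, independent of $T_n$.

\subsection{Statement of results}

The following statements are Theorems 1.1 and 1.2 and Corollary 1.3 of \cite{Eslava}.

\begin{theorem}\label{thm:depths}
Fix $k\in\N$, $\bar a\in[0,2)^k$ and $\bar b\in\Z^k$. Conditionally on $d_n(v_j)\ge\floor{a_j\ln n}+b_j$ for all $j\in[k]$, as $n\to\infty$,
\[
\left(\frac{h(v_j)-(1-a_j/2)\ln n}{\sqrt{(1-a_j/4)\ln n}},\ j\in[k]\right)\todist (N_j,\ j\in[k]).
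\]
\end{theorem}

Order the vertices of $T_n$ as $v^{(1)},\ldots,v^{(n)}$ by decreasing degree, with ties resolved uniformly at random, and put
\[
\hat h_n(v):=\frac{h(v)-(1-(\log e)/2)\ln n}{\sqrt{(1-(\log e)/4)\ln n}},
\qquad
Y_n(v):=\big(d_n(v)-\floor{\log n},\ \hat h_n(v)\big).
\]
Let $P_1>P_2>\cdots$ be the points of a Poisson process $\cP$ on $\R$ with intensity $2^{-x}\ln 2$, independent of $(N_i)_{i\ge1}$. The main theorem is the following.

\begin{theorem}\label{thm:joint}
Let $\eps\in[0,1]$, and let $n\to\infty$ along any sequence on which $\log n-\floor{\log n}\to\eps$. Then
\[
\big(Y_n(v^{(i)}),\ i\in[n]\big)\todist\big((\floor{P_i+\eps},N_i),\ i\ge1\big),
\]
that is, for each fixed $r$ the first $r$ pairs converge jointly in law.
\end{theorem}

Let $\cM_n$ be the set of vertices of maximum degree in $T_n$, listed in uniformly random order.

\begin{corollary}\label{cor:max}
Along the same sequences, $(\hat h_n(v),\, v\in\cM_n)\todist(N_i,\,1\le i\le \mathbf M_\eps)$, where $\mathbf M_\eps$ is independent of $(N_i)_{i\ge1}$ and
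\begin{equation}\label{eq:M}
\p{\mathbf M_\eps=k}=\sum_{q\in\Z}e^{-2^{\eps-q}}\,\frac{2^{(\eps-q-1)k}}{k!},\qquad k\ge1.
\end{equation}
\end{corollary}

\subsection{Paper overview}

Section~\ref{sec:outline} defines the weights, states two intermediate results and deduces Theorem~\ref{thm:depths} from them. They are proved in Section~\ref{sec:recursion}. Section~\ref{sec:main} derives Theorem~\ref{thm:joint} and Corollary~\ref{cor:max}.

\section{Outline for the proof of Theorems \ref{thm:depths} and \ref{thm:joint}}\label{sec:outline}

For a complex number $z$ with $|z|=1$ and an integer $m\ge0$, the \emph{weight} of $v\in[n]$ is
\[
w_n(v;z,m):=(1+z)^m\,z^{h(v)}\,\I{d_n(v)\ge m}.
\]
Given $z_1,\ldots,z_k$ on the unit circle and $\bar m\in\Z_{\ge0}^k$, set
\[
F_n(\bar m):=\E{\prod_{j=1}^k w_n(v_j;z_j,m_j)},
\qquad
A_n(\bar m):=\{d_n(v_j)\ge m_j,\ j\in[k]\}.
\]
We allow thresholds $m_j=m_j(n)\ge0$ that satisfy
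\begin{equation}\label{eq:range}
\frac{2\ln n-m_j}{\sqrt{\ln n}}\to\infty,\qquad j\in[k].
\end{equation}

\begin{proposition}\label{prop:key}
Fix $k\in\N$. If \eqref{eq:range} holds and $z_j=z_j(n)\to1$ for each $j\in[k]$, then
\[
F_n(\bar m)=\prod_{j=1}^k n^{z_j-1}+o(1).
\]
\end{proposition}

Here $n^{z-1}$ is the generating function of the Poisson law with mean $\ln n$, and $((1+z)/2)^m$ is that of $\mathrm{Bin}(m,1/2)$. Informally, then, the depth of a vertex of degree at least $m$, plus an independent $\mathrm{Bin}(m,1/2)$, behaves like a Poisson variable with mean $\ln n$. Subtracting means and variances gives the normalisation in the next theorem. This normalisation was used in \cite{Lodewijks}, where $m_j/\ln n$ is assumed to have a limit in $[0,2)$.

\begin{theorem}\label{thm:general}
Fix $k\in\N$ and assume \eqref{eq:range}. Then $2^{|\bar m|}\,\p{A_n(\bar m)}\to1$ and, conditionally on $A_n(\bar m)$,
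\[
\left(\frac{h(v_j)-(\ln n-m_j/2)}{\sqrt{\ln n-m_j/4}},\ j\in[k]\right)\todist(N_j,\ j\in[k]).
\]
\end{theorem}

Theorem~\ref{thm:depths} is the case $m_j=(\floor{a_j\ln n}+b_j)^+=a_j\ln n+O(1)$. For Theorem~\ref{thm:joint} we will take $m_j=\log n+O(1)$, which satisfies \eqref{eq:range} because $\log e<2$, and apply inclusion--exclusion.

\section{Depths and degrees via a weighted recursion}\label{sec:recursion}

Let $n\ge2$ and let $p$ be the parent of $n$. Every vertex of $[n-1]\setminus\{p\}$ has the same weight in $T_n$ as in $T_{n-1}$, and
\begin{equation}\label{eq:split}
w_n(p;z,m)+w_n(n;z,m)=(1+z)\,w_{n-1}\big(p;z,(m-1)^+\big).
\end{equation}
Indeed, for $m=0$ both sides equal $z^{h(p)}+z^{h(p)+1}$. For $m\ge1$ the leaf $n$ has weight zero, and $d_n(p)\ge m$ exactly when $d_{n-1}(p)\ge m-1$.

Write $\bar m^{j}$ for $\bar m$ with $m_j$ replaced by $(m_j-1)^+$. In the next lemma and in Section~\ref{sec:key}, the constants in the terms $O(n^{-2})$ depend only on $k$.

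\begin{lemma}\label{lem:recursion}
For all $n\ge k\ge1$, all $\bar z$ and all $\bar m$,
\begin{equation}\label{eq:upper}
|F_n(\bar m)|\le 2^{|\bar m|}\,\p{A_n(\bar m)}\le1.
\end{equation}
If $n>k$, then also
\begin{equation}\label{eq:rec}
F_n(\bar m)=\Big(1-\frac{2k}n\Big)F_{n-1}(\bar m)+\sum_{j=1}^k\frac{1+z_j}{n}\,F_{n-1}(\bar m^{j})+O(n^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Let $W:=\prod_j w_n(v_j;z_j,m_j)$ and, for $n\ge2$, let $I:=\{j\in[k]:v_j\in\{p,n\}\}$. We condition only on values of $I$ that have positive probability. Note that $T_{n-1}$ is independent of $(p,v_1,\ldots,v_k)$.

Given $I=\emptyset$, the tuple $(v_1,\ldots,v_k)$ is by symmetry a uniform tuple of distinct elements of $[n-1]$. Given $I=\{j\}$, the same is true after $v_j$ is replaced by $p$, and independently of this new tuple $v_j$ equals $p$ or $n$ with probability $1/2$ each. So \eqref{eq:split} gives
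\begin{equation}\label{eq:cases}
\E{W\mid I=\emptyset}=F_{n-1}(\bar m),
\qquad
\E{W\mid I=\{j\}}=\frac{1+z_j}{2}\,F_{n-1}(\bar m^{j}).
\end{equation}

The variable $|W|$ is largest when all $z_j=1$, and then $W=2^{|\bar m|}\mathbf 1_{A_n(\bar m)}$. Thus for \eqref{eq:upper} it suffices to show that $\E{W}\le1$ in this case. We use induction on $n$, for all $k\le n$ at once; the case $n=1$ is trivial. For $n\ge2$, both expressions in \eqref{eq:cases} are at most $1$ by induction. If $I=\{j,j'\}$ has two elements, then one of $v_j,v_{j'}$ is the leaf $n$, so $W=0$ unless $m_j=0$ or $m_{j'}=0$. Say $m_{j'}=0$. Then $v_{j'}$ has weight $1$, and omitting it leaves exactly the case $I=\{j\}$ for $k-1$ vertices. Hence $\E{W\mid I}\le1$ in every case. This proves \eqref{eq:upper}, and it shows that $\E{|W|\mid I}\le1$ for every $\bar z$.

Finally,
\[
\p{I=\{j\}}=\frac{2(n-k)}{n(n-1)}=\frac2n+O(n^{-2}),
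\qquad
\p{|I|=2}=\frac{k(k-1)}{n(n-1)}=O(n^{-2}),
\]
and so $\p{I=\emptyset}=1-2k/n+O(n^{-2})$. Averaging over $I$ and using \eqref{eq:cases} gives \eqref{eq:rec}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}\label{sec:key}

Fix $\bar z$ for now, and put $s:=\sum_j(z_j-1)$ and $\delta:=\sum_j|z_j-1|$. Then $\operatorname{Re}s\le0$ and $|s|\le\delta\le2k$, so $|n^s|\le1$ and $n^s=(1+s/n)(n-1)^s+O(n^{-2})$. The coefficients in \eqref{eq:rec} add up to $1+s/n$. Therefore $n^s$, viewed as a constant function of $\bar m$, also satisfies \eqref{eq:rec}.

Fix an integer $K\ge2k$ and let $e_n(\bar m):=|F_n(\bar m)-n^s|$. Subtracting the two recursions, we find $C=C(k)$ such that
\begin{equation}\label{eq:error}
e_n(\bar m)\le\Big(1-\frac{2k}n\Big)e_{n-1}(\bar m)+\frac2n\sum_{j=1}^k e_{n-1}(\bar m^{j})+\frac C{n^2},\qquad n>K.
\end{equation}
Let $S_n:=B_{K+1}+\cdots+B_n$, where the $B_t$ are independent Bernoulli variables with means $2/t$. We claim that, for all $n\ge K$ and all $\bar m$,
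\begin{equation}\label{eq:bound}
e_n(\bar m)\le 2K\delta+\sum_{t=K+1}^n\frac C{t^2}+2\sum_{j=1}^k\p{S_n<m_j}.
\end{equation}

Take first $n=K$, so that $S_K=0$. If $\bar m\ne\bar 0$, the last term is at least $2$, while $e_K(\bar m)\le2$ by \eqref{eq:upper}. If $\bar m=\bar 0$, then $|F_K(\bar 0)-1|\le K\delta$ because all depths in $T_K$ are below $K$, and $|K^s-1|\le|s|\ln K\le K\delta$. So \eqref{eq:bound} holds for $n=K$. For $n>K$ we have
\[
\p{S_n<m}=\Big(1-\frac2n\Big)\p{S_{n-1}<m}+\frac2n\,\p{S_{n-1}<(m-1)^+},
\]
so the right-hand side of \eqref{eq:bound} satisfies \eqref{eq:error} with equality. The coefficients in \eqref{eq:error} are non-negative, and the claim follows by induction.

As \eqref{eq:bound} holds for all $\bar z$ and $\bar m$, we may now let these depend on $n$ as in the proposition. Then $\delta\to0$. For fixed $K$ we have $\operatorname{Var}(S_n)\le\E{S_n}=2\ln n+O(1)$, so \eqref{eq:range} and Chebyshev's inequality give $\p{S_n<m_j}\to0$. Hence $\limsup_n e_n(\bar m)\le C/K$, and $K$ is arbitrary. \qed

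\subsection{Proof of Theorem~\ref{thm:general}}

Write $A=A_n(\bar m)$. Proposition~\ref{prop:key} with all $z_j=1$ gives $2^{|\bar m|}\p{A}\to1$. Next, fix $\bar y\in\R^k$ and take $z_j=e^{\ii\theta_j}$, where $\theta_j:=y_j/\sqrt{\ln n-m_j/4}=O(1/\sqrt{\ln n})$. By definition,
\[
F_n(\bar m)=2^{|\bar m|}\,\p{A}\cdot\prod_{j=1}^k\Big(\frac{1+z_j}2\Big)^{m_j}\cdot\E{e^{\ii\sum_j\theta_jh(v_j)}\;\middle|\;A}.
\]
Since $m_j=O(\ln n)$, Taylor's formula gives
\[
n^{z_j-1}=e^{(\ii\theta_j-\theta_j^2/2)\ln n+o(1)},
\qquad
\Big(\frac{1+z_j}2\Big)^{m_j}=e^{(\ii\theta_j/2-\theta_j^2/8)m_j+o(1)}.
\]
The second quantity is bounded away from zero, so we may divide by it in Proposition~\ref{prop:key}. This yields
\[
\E{e^{\ii\sum_j\theta_j\left(h(v_j)-(\ln n-m_j/2)\right)}\;\middle|\;A}
=e^{-\frac12\sum_j\theta_j^2(\ln n-m_j/4)}+o(1)=e^{-\frac12\sum_jy_j^2}+o(1),
\]
and L\'evy's continuity theorem completes the proof. \qed

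\section{Proof of Theorem~\ref{thm:joint} and Corollary~\ref{cor:max}}\label{sec:main}

All limits in $n$ are now taken along a sequence on which $\log n-\floor{\log n}\to\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Fix $q\in\Z$ and set $m:=\floor{\log n}+q$ and $\lambda:=2^{\eps-q}$, so that $n2^{-m}\to\lambda$. Take $n$ large enough that $m\ge0$. Let $X$ be the number of vertices of degree at least $m$, and let $u_1,\ldots,u_X$ be these vertices in uniformly random order. We first find the limit of the list $(Y_n(u_1),\ldots,Y_n(u_X))$, and then sort it.

Let $\nu$ be the law on $\{q,q+1,\ldots\}\times\R$ that gives mass $2^{-g}\Phi(x)$ to each rectangle $[q+g,\infty)\times(-\infty,x]$, where $g\in\Z_{\ge0}$ and $x\in\R\cup\{\infty\}$. Its coordinates are independent. Fix $k\ge0$ and such rectangles $R_1,\ldots,R_k$, and put $R_j:=[q,\infty)\times\R$ for $j>k$. Let $Z_r$ count the $(k+r)$-tuples of distinct vertices whose $j$th entry $v$ has $Y_n(v)\in R_j$ for every $j$. By Theorem~\ref{thm:general}, for each $r\ge0$,
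\[
\E{Z_r}=(n)_{k+r}\,\p{Y_n(v_j)\in R_j,\ j\in[k+r]}\to\lambda^{k+r}\prod_{j=1}^k\nu(R_j).
\]
By \eqref{eq:upper}, we also have $\E{Z_r}\le(n2^{-m})^{k+r}\le2^{(1-q)(k+r)}$ for all $r$.

Now $Z_r=Z_0\,(X-k)_r$, and $Z_0=0$ when $X<k$. The binomial theorem thus gives $Z_0\I{X=k}=\sum_{r\ge0}(-1)^rZ_r/r!$. By dominated convergence,
\begin{align*}
\p{X=k,\ Y_n(u_j)\in R_j,\ j\in[k]}
&=\frac1{k!}\,\E{Z_0\I{X=k}}\\
&=\frac1{k!}\sum_{r\ge0}\frac{(-1)^r}{r!}\,\E{Z_r}\ \to\ e^{-\lambda}\frac{\lambda^k}{k!}\prod_{j=1}^k\nu(R_j).
\end{align*}
In other words, $(Y_n(u_1),\ldots,Y_n(u_X))$ converges in law, in the disjoint union of the spaces $(\Z\times\R)^k$, to a list of a $\mathrm{Poi}(\lambda)$ number of independent samples from $\nu$.

Sort each list by decreasing first coordinate, keeping tied entries in their present order. This map is continuous, since the first coordinates are integers. It turns the list for $T_n$ into $(Y_n(v^{(i)}),\,i\le X)$, with ties resolved uniformly.

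To sort the limit, note that $X':=|\cP\cap[q-\eps,\infty)|$ has law $\mathrm{Poi}(\lambda)$. Given $X'$, these points, in random order, are independent, and each point $x$ satisfies $\floor{x+\eps}\ge q+g$ with probability $2^{-g}$. So the values $\floor{x+\eps}$ may serve as the first coordinates of the limit list. The second coordinates are independent standard Gaussians, independent of the first, and remain so after sorting. Hence
\[
\big(Y_n(v^{(i)}),\ i\le X\big)\todist\big((\floor{P_i+\eps},N_i),\ i\le X'\big).
\]
For fixed $r$, the probability $\lim_n\p{X<r}=\p{X'<r}$ tends to zero as $q\to-\infty$. The first $r$ pairs therefore converge jointly in law.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
Let $\mathbf M_\eps$ be the number of $i$ with $\floor{P_i+\eps}=\floor{P_1+\eps}$. It is almost surely finite and is independent of $(N_i)_{i\ge1}$. The event $|\cM_n|=k$ is determined by the degrees of $v^{(1)},\ldots,v^{(k+1)}$, and on it $(v^{(1)},\ldots,v^{(k)})$ lists $\cM_n$ in uniformly random order. The convergence thus follows from Theorem~\ref{thm:joint}.

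Finally, $\mathbf M_\eps=k$ exactly when, for some $q\in\Z$, the process $\cP$ has $k$ points in $[q-\eps,q+1-\eps)$ and none in $[q+1-\eps,\infty)$. Both intervals have intensity measure $2^{\eps-q-1}$, and summing over $q$ gives \eqref{eq:M}.
\end{proof}

\end{document}
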